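\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\n}{\nonumber\\}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\title{\bf Shape invariant deformations of the Darboux-P\"oschl-Teller
potential beyond Darboux-Crum transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the shape invariant deformations of the Darboux-P\"oschl-Teller
potential that are given by convergent series in the inverse of the coupling
constant. No closed form is assumed, either in the coordinate or in the
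coupling, and the spectrum is allowed to change. The deformations are labelled
by two finite-gap quasi-momenta and a discrete datum. Those of genus zero are
exactly the Darboux-Crum transforms of the Darboux-P\"oschl-Teller and Eckart
potentials, among them the potentials of the exceptional Jacobi polynomials.
Every positive genus occurs too. It gives real non-singular shape invariant
Hamiltonians whose levels follow the dispersion relation of a finite-gap
periodic potential.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Here we determine how far the Darboux-P\"oschl-Teller (DPT) potential can be
deformed without losing shape invariance. A superpotential $w(x;a)$ and an
energy $\varepsilon(a)$ define
\begin{equation}
A(a)\eqdef\frac{d}{dx}+w,\qquad
\mathcal{H}(a)\eqdef-\frac{d^2}{dx^2}+V,\qquad V\eqdef w^2-w'+\varepsilon ,
\end{equation}
where a prime denotes $d/dx$. They are {\em shape invariant\/}
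\cite{infhul,genden} if
\begin{equation}
V(x;a+1)=V(x;a)+2w'(x;a),
\label{SI}
\end{equation}
so that $A(a)\mathcal{H}(a)=\mathcal{H}(a+1)A(a)$. The DPT solution is
\begin{equation}
w_0(x;a)\eqdef-\frac{a\cosh x+d}{\sinh x},\qquad \varepsilon=-a^2 .
\end{equation}
We call its potential $V_0$. All variables are complex. The trigonometric
potential with couplings $(g,h)=(a+d,a-d)$ is obtained at $x=2it$.

A {\em convergent deformation\/} is a solution $(w,\varepsilon)$ of \eqref{SI}
such that $\varepsilon$ is meromorphic at $a=\infty$ and
\begin{equation}
w(x;a)=w_0(x;a)+\sum_{n\ge1}w_n(x)\,a^{-n},
\label{series}
\end{equation}
the sum being holomorphic in $(x,1/a)$ near $(i\pi/2,0)$. Lemma \ref{cont}
will show that any other base point $x\notin i\pi\Z$ serves equally well.

Odake and Sasaki found infinitely many examples, the potentials of the J1 and
J2 exceptional Jacobi polynomials \cite{os16}. Sasaki, Tsujimoto and Zhedanov
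\cite{stz} obtained them, and their shape invariance, from the DPT potential by
Darboux-Crum transformations \cite{darboux,crum}. We ask whether this accounts
for all the convergent deformations, and what the others are.

To state the answer, write the spectral parameter as $E=-k^2$ and put
\begin{equation}
S_\pm(\kappa)\eqdef
\frac{\pi}{\Gamma(\frac12\pm d+\kappa)\,\Gamma(\frac12\pm d-\kappa)} .
\end{equation}
Let $\kappa_R,\kappa_L$ be odd Laurent series $k+O(1/k)$ convergent near
$k=\infty$. Let $\mu(E)$ be holomorphic at $E=\infty$, with $\mu(\infty)=1$.
The triple $(\kappa_R,\kappa_L,\mu)$ is called {\em admissible\/} if the
following two conditions hold. First, $\kappa_R=\kappa_L$ unless $2d\in\Z$.
Second, the four functions
\begin{equation}
s^R_\pm=\mu^{\pm1}S_\pm(\kappa_R),\qquad s^L_\pm=\gamma\,s^R_\pm,\qquad
\text{where}\quad\gamma\eqdef\frac{\cos\pi(\kappa_L+d)}{\cos\pi(\kappa_R+d)},
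\label{adm}
\end{equation}
extend to entire functions of $E$.

\begin{theorem}
\label{main}
For every $d\in\C$ the convergent deformations are in one-to-one
correspondence with the admissible triples. The energy $E=\varepsilon(a)$ is
the solution of
\begin{equation}
\kappa_R+\kappa_L=2a .
\label{quant}
\end{equation}
\end{theorem}

For an admissible triple $\cos2\pi\kappa_R$ and $\cos2\pi\kappa_L$ are entire
in $E$. This makes $\kappa_R$ and $\kappa_L$ abelian integrals on hyperelliptic
curves, like the quasi-momentum of a finite-gap periodic potential. Below, a
Darboux transformation always means one at an $a$-independent energy which
takes a convergent deformation to another, as described in \S\ref{sec:darboux}.

\begin{theorem}
\label{genus}
{\rm(i)} Two convergent deformations with the same $\kappa_R,\kappa_L$, whose
values of $d$ differ by an integer, are connected by finitely many Darboux
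transformations.

{\rm(ii)} The following are equivalent: both curves have genus zero;
$\varepsilon$ is algebraic; $w$ is rational in $a$; $w$ is obtained by finitely
many Darboux transformations from a DPT superpotential or from an Eckart
superpotential $-a\coth x+q/a$.

{\rm(iii)} Let $\kappa$ be the quasi-momentum, at the eigenvalue $k^2$, of any
real smooth $2\pi$-periodic finite-gap potential. For every $d$ there is a
convergent deformation with $\kappa_R=\kappa_L=\kappa$. For real $d$ it can be
chosen so that, for large $a>0$, $-4\mathcal{H}(a)$ at $x=2it$ is the
trigonometric DPT Hamiltonian plus a real analytic function on
$0\le t\le\pi/2$. Its spectrum consists of the levels $-4\varepsilon(a+n)$,
$n=0,1,2,\ldots$.
\end{theorem}

Thus the mechanism of \cite{stz} gives precisely the genus zero part of the
answer, and there are further solutions in every positive genus.

A few words on earlier work may help to place these results. Infeld and Hull
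\cite{infhul} and Miller \cite{miller} classified the solutions of \eqref{SI}
containing finitely many powers of $a$; see also \cite{carram}. It was pointed
out in \cite{stz} that the exceptional potentials escape this assumption. So do
their multi-indexed extensions \cite{os25}. Garc\'ia-Ferrero, G\'omez-Ullate and
Milson \cite{ggm} proved that all exceptional orthogonal polynomials come from
Darboux transformations. Their hypothesis is polynomiality of the
eigenfunctions, which we do not assume. The closest work is that of Bougie,
Gangopadhyaya and Mallow \cite{bgm}. They generate shape invariant
superpotentials order by order in $\hbar$, which after rescaling is an expansion
of the kind \eqref{series}. That procedure is formal and has free constants at
every order. Theorem \ref{main} decides which of the series \eqref{series}
converge.

Several of our tools are borrowed. The connection matrix of a difference
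equation is due to Birkhoff \cite{birkhoff}, and our use of Stokes multipliers
follows Sibuya \cite{sibuya}. Conti and Masoero \cite{conmas} used a large
coupling limit near the turning points to count potentials with apparent
singularities. The norms in Lemma \ref{cont} are of Nagumo's type \cite{nagumo}.
Lemma \ref{stokes}(b) adapts the argument of Bennewitz \cite{bennewitz}. The
final gluing is a form of Zakharov-Shabat dressing \cite{zs}.

The plan is as follows. In section \ref{sec:large} two Morse type operators are
attached to a deformation, and their Stokes multipliers are studied. In section
\ref{sec:conn} we compare the limits $a\to+\infty$ and $a\to-\infty$, which
yields admissibility and uniqueness. In section \ref{sec:constr} a deformation
is built from every admissible triple. Theorem \ref{genus} is proved in section
\ref{sec:genus}. The last section contains an example and comments.

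\section{Deformed potentials at large coupling}
\label{sec:large}

Throughout the paper we write $\Delta F(a)\eqdef F(a+1)-F(a)$ and
\begin{equation}
\nu\eqdef a-\tfrac12,\qquad \lambda\eqdef e^{2\pi ia},\qquad
\omega\eqdef e^{i\pi d},\qquad y\eqdef\tanh\tfrac x2 .
\end{equation}
In this section and the next, $(w,\varepsilon)$ is a convergent deformation.

\subsection{Continuation in the coordinate}

Since $\Delta(V-V_0)=2(w-w_0)'=O(1/a)$, the Laurent series $V-V_0$ is $O(1)$,
and hence $w_1$ is a constant $q$. It follows that
$\varepsilon=-a^2+e_0+O(1/a)$ and
\begin{equation}
V=V_0+e_0-2q\coth x-2\sigma',\qquad w=w_0+p(a)-\Delta\sigma .
\label{sigma}
\end{equation}
Here $\sigma=\sum_{n\ge1}\sigma_n(x)a^{-n}$ is normalised to vanish at the base
point, and $p=O(1/a)$ does not depend on $x$. Both series converge. The
definition of $V$ becomes
\begin{equation}
\sigma'(a)+\sigma'(a+1)=F\eqdef2(w_0+p)\Delta\sigma-(\Delta\sigma)^2-U,
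\label{sigeq}
\end{equation}
with $U=2w_0p+2q\coth x+p^2+\varepsilon+a^2-e_0=O(1/a)$.

\begin{lemma}
\label{cont}
The $\sigma_n$ continue along every path in $\C\setminus i\pi\Z$. On the
half-plane $\pm\re x>0$, $e^{\mp nx}\sigma_n$ is a holomorphic function of
$e^{\mp x}$ in the unit disc. Near every point of every such path the series
$\sigma$ converges for large $|a|$.
\end{lemma}

\begin{proof}
The coefficient of $a^{-n}$ in \eqref{sigeq} reads
\begin{equation}
\sinh^n\!x\,\bigl(\sigma_n/\sinh^n\!x\bigr)'=Q_n .
\label{rec}
\end{equation}
Here $Q_n$ is a linear combination of the $\sigma_i'$ with $i<n$, of the
$\sigma_i\sigma_j$ with $i+j\le n-2$, and of $1$ and the $\sigma_i$ with $i<n$
multiplied by $1$, $\coth x$ or $1/\sinh x$. By induction $Q_n$ has a pole of
order at most $n-1$ at $e^{\mp x}=0$. So $Q_n/\sinh^nx$ vanishes there, and the
first two assertions follow.

Suppose that the series converges near $x_1$, and that the closed disc of radius
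$\varrho$ about $x_1$ avoids $i\pi\Z$. Write
$\sigma=\sum_m\sigma^{[m]}(a)(x-x_1)^m$, and similarly for $F$. Every
$\sigma^{[m]}$ is holomorphic and zero at $a=\infty$. For large $R$ put
\[
\|a\|\eqdef|\re a|+|\im a|,\qquad \delta(a)\eqdef1-\frac R{\|a\|},\qquad
N_m\eqdef\sup_{\|a\|>R}\|a\|\,\delta(a)^m|\sigma^{[m]}(a)| .
\]
We show inductively that $\sigma^{[m]}$ is holomorphic in $\|a\|>R$, and we
bound $N_m$. For $\re a\ge0$ and $|a|$ large, \eqref{sigeq} gives
\[
(m+1)\sigma^{[m+1]}(a)=\sum_{j\ge0}(-1)^jF^{[m]}(a+j)
=F^{[m]}(a)+\frac1{2i}\int\frac{F^{[m]}(a+\tau)}{\sin\pi\tau}\,d\tau .
\]
The integral is over the boundary of the sector $|\arg(\tau-\frac12)|\le\pi/4$.
Since $\|a+\tau\|\ge\|a\|$ for $|\arg\tau|\le\pi/4$, this formula continues
$\sigma^{[m+1]}$ to $\re a\ge0$, $\|a\|>R$. For $\re a\le0$ we use
$\sum_{j\ge1}(-1)^{j-1}F^{[m]}(a-j)$ in the same way.

Cauchy's estimate on a circle of radius $\|a\|\delta/(2i+2)$ gives
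$|\partial_a\sigma^{[i]}|\le C(i+1)N_i\|a\|^{-2}\delta^{-i-1}$. We use this in
the linear term of $F$, and the triangle inequality in the quadratic term. The
kernel $1/\sin\pi\tau$ is integrable, so
\[
(m+1)N_{m+1}\le C\sum_{i\le m}\varrho^{\,i-m}(i+1)N_i
+\frac CR\sum_{i\le m}N_iN_{m-i}+K\varrho^{-m}.
\]
The constant $C$ depends only on $d$ and the disc, and $K\ge N_0$ does not
depend on $R$. Take $R\ge K$. Induction gives $N_m\le KC_1^m$ with
$C_1=\max(2/\varrho,3C+1)$. Hence $\sigma$ is holomorphic for
$|x-x_1|<1/(2C_1)$, $2R<\|a\|\le\infty$. This step length is bounded below along
a compact path, which proves the last assertion.
\end{proof}

We use the branch of $w$ obtained by continuation from the strip $0<\im x<\pi$
into the two half-planes. It is $2\pi i$-periodic on each of them.

\subsection{The two limiting operators}

On the right half-plane put $u=2ae^{-x}$. By Lemma \ref{cont}, $V-V_0$ is a
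power series in $1/u$ whose coefficients are holomorphic in $e^{-x}$, and it
converges on $\re x=1$ for large $|u|$. By the maximum principle it is bounded
and holomorphic in $(e^{-x},1/u)$ for $\re x\ge1$, $|u|\ge u_0$. Therefore, as
$a\to\infty$ with $u$ fixed, $\mathcal{H}(a)$ tends to
\begin{equation}
-\theta^2+u^2+2du+r(u),\qquad \theta\eqdef u\frac{d}{du},
\label{morse}
\end{equation}
with $r=r_R$ holomorphic in $u_0\le|u|\le\infty$. On the left half-plane the
variable $u=2ae^x$ gives \eqref{morse} with another function $r=r_L$.

\begin{lemma}
\label{uniq}
The functions $\varepsilon$ and $r_R$ determine $w$.
\end{lemma}

\begin{proof}
Let $\hat w$ have the same $\varepsilon$, and let $c(x)a^{-n-1}$, $n\ge0$, be
the leading term of $\hat w-w$. Then $\hat V-V$ has the leading term
$-2c\,a^{-n}\coth x$. So \eqref{SI} gives $c'=nc\coth x$, that is
$c=c_0\sinh^nx$. Thus $\hat r_R-r_R$ has the leading term $-2c_0u^{-n}\neq0$.
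\end{proof}

Let $T_R$ and $T_L$ be the operators $x\to x+2\pi i$ on the solutions of
$\mathcal{H}(a)\psi=E\psi$, the continuation being made on the right and on the
left. They commute with $A$, so their traces are periodic in $a$. Letting
$a\to\infty$, we see that the traces do not depend on $a$ and equal those of the
limiting operators.

The mean values of $w$ over a period are convergent series $-a+O(1/a)$ on the
right and $a+O(1/a)$ on the left. Call them $-\kappa_R$ and $\kappa_L$, and
express them in terms of $k=\sqrt{-\varepsilon(a)}=a+O(1/a)$. The solution
$\exp(-\int w\,dx)$ at $E=\varepsilon(a)$ is a common eigenvector of $T_R$ and
$T_L$, with eigenvalues $e^{2\pi i\kappa_R}$ and $e^{-2\pi i\kappa_L}$. Hence
\begin{equation}
\tr T_{R,L}=2\cos2\pi\kappa_{R,L},\qquad
\tr T_RT_L^{-1}\big|_{E=\varepsilon(a)}=2\cos2\pi(\kappa_R+\kappa_L).
\label{ground}
\end{equation}
The series $\kappa_{R,L}=k+O(1/k)$ are odd, because $\tr T_{R,L}$ are even
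in $k$.

\subsection{Stokes multipliers}

For $j\in\Z$ put $z=ue^{-ij\pi}$. The operator \eqref{morse} has a unique
solution with eigenvalue $E$ such that
\[
f_j\sim z^{-1/2}(2z)^{-(-1)^jd}e^{-z},\qquad z\to\infty,\quad|\arg z|<\tfrac32\pi .
\]
It is entire in $E$, and the Wronskian of $f_j,f_{j+1}$ is a non-zero constant
\cite[Ch.\,7]{olver}. The monodromy $T:u\to ue^{-2\pi i}$ sends $f_j$ to
$f_{j+2}$. The entire functions $s_\pm(E)$ are defined by
\begin{equation}
\omega^{-1}f_{j+1}+\omega f_{j-1}=2s_+f_j\ \ (j\text{ odd}),\qquad
\omega f_{j+1}+\omega^{-1}f_{j-1}=2s_-f_j\ \ (j\text{ even}).
\label{st}
\end{equation}
These relations give
\begin{equation}
\tr T=4s_+s_--2\cos2\pi d .
\label{trT}
\end{equation}
For $r=0$ we have $f_j=z^{-1/2}W_{-(-1)^jd,\,k}(2z)$, and the continuation
formula for Whittaker functions \cite[\S13.14]{dlmf} says that $s_\pm=S_\pm(k)$.

\begin{lemma}
\label{stokes}
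{\rm(a)} The functions $s_\pm$ have order at most $\frac12$. As $k\to\infty$
with $|\arg k|\le\pi/4$,
\begin{equation}
s_\pm=k^{\mp2d}\bigl(\cos\pi(k\mp d)+o(e^{\pi|\im k|})\bigr).
\label{sas}
\end{equation}
{\rm(b)} They determine $r$.\\
{\rm(c)} If $\tr T=2\cos2\pi\kappa$ for a convergent odd series
$\kappa=k+O(1/k)$, then $s_\pm=\mu^{\pm1}S_\pm(\kappa)$, where $\mu$ is
holomorphic at $E=\infty$ and $\mu(\infty)=1$.
\end{lemma}

\begin{proof}
(a) We apply the Liouville-Green theorem \cite[Ch.\,6, \S11]{olver} in the
variable $\log u$, with the principal term $Q=u^2+2du+k^2$. Along a path on
which $\re\int\!\sqrt Q\,du/u$ is monotone, it bounds the relative error in terms
of
\[
\int\bigl(|Q^{-1/4}\theta^2Q^{-1/4}|+|rQ^{-1/2}|\bigr)|du/u| .
\]
For any large $k$ we use this on the ray $z\ge C|k|$, and then Gronwall's
inequality. This gives $\log|f_j|\le O(|k|\log|k|)$ at fixed $u$, whence the
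bound on the order.

For $|\arg k|\le\pi/4$, any given point with $|u|=u_0$ is reached by such a path.
One follows the ray $z>0$ down to a large fixed value, and then a segment in the
$\log u$ plane. The error integral tends to zero as $k\to\infty$. So $f_j$ has
the same asymptotics as for $r=0$ \cite[\S13.20]{dlmf}:
\begin{equation}
f_j=c(k)\,k^{-(-1)^jd}z^{-k}(1+o(1)),\qquad \theta f_j/f_j\sim-k,
\label{fas}
\end{equation}
with $c(k)$ independent of $j$ and $r$. Substitution in \eqref{st} gives
\eqref{sas}.

(b) Let $\hat r$ have the same $s_\pm$, and let $\arg k=\pm\pi/4$. The Riccati
equation $\theta v+v^2=k^2+O(1)$ has single-valued solutions $v=\pm k+O(1/k)$ on
$|u|=u_0$, by contraction. They give the eigenvectors of $T$. Let
$\Lambda\sim e^{2\pi ik}$ be the eigenvalue belonging to $v\sim-k$. Then
$f=f_2-\Lambda f_0$ is the other eigenvector, so $\theta f/f\sim k$. The same
holds for $\hat f$.

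The pairs $(f_0,f)$ and $(\hat f_0,\hat f)$ have the same Wronskian
$W(f_0,f)\sim2kf_0f$, and $\hat f_0/f_0\to1$ by \eqref{fas}. Hence
$\hat f/f\to1$, and
\[
\frac{f_0\hat f_1-\hat f_0f_1}{W(f_0,f_1)}
=\frac{f_0\hat f-\hat f_0f}{W(f_0,f)}\longrightarrow0 .
\]
The left side is entire in $E$ of order at most $\frac12$, and tends to zero
along the imaginary axis. It vanishes by the Phragm\'en-Lindel\"of principle. So
$\hat f_0/f_0=\hat f_1/f_1$. The square of this ratio is $1$, since the
Wronskians agree. Thus $\hat r=r$.

(c) By \eqref{trT}, $s_+s_-=S_+(\kappa)S_-(\kappa)$. So the large zeros of $s_+$
satisfy $\kappa\in\frac12\pm d+\Z$. Take $\re k>0$. By \eqref{sas} and
Rouch\'e's theorem these zeros are simple and lie exactly at
$\kappa=n+\frac12+d$. Hence $\mu=s_+/S_+(\kappa)$ has no zeros or poles in a
punctured neighbourhood of $\infty$. It has order less than one, so it is
meromorphic at $\infty$. By \eqref{sas}, $\mu(\infty)=1$.
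\end{proof}

Let $s^R_\pm$ and $s^L_\pm$ be the multipliers of the two limiting operators,
and let $\mu$ be the function given by Lemma \ref{stokes}(c) on the right. This
defines the triple $(\kappa_R,\kappa_L,\mu)$ of the deformation.

\section{The connection matrix}
\label{sec:conn}

Here we use the fact that the same function $w$ is defined near $a=+\infty$ and
near $a=-\infty$.

\subsection{Minimal solutions}

Let $\sinh x$ and $y$ have argument $\pi/2$ at $x=i\pi/2$, and put
\begin{equation}
\psi_\pm\eqdef(2a)^{\mp d}(\sinh x)^{\frac12\pm d}\,y^{\pm\nu},\qquad
v_0\eqdef\frac{\psi_+'}{\psi_+}=\frac{\nu+(d+\frac12)\cosh x}{\sinh x}.
\end{equation}
These are exact solutions for $V_0$, with energies $-(\frac12\pm d)^2$. Let
$\tilde\psi_\pm$ be the same expressions with $2a$ replaced by $-2a$. A family of
solutions of $\mathcal{H}(a)\phi=E\phi$ is called {\em covariant\/} if
$A(a)\phi(a)=-\nu\phi(a+1)$.

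\begin{lemma}
\label{minimal}
For large $|a|$ there are covariant solutions, holomorphic in $a$ and $E$, with
\[
\phi_\pm=\psi_\pm\bigl(1+O(1/a)\bigr)\ \ (\re a\ge-1),\qquad
\chi_\pm=\tilde\psi_\pm\bigl(1+O(1/a)\bigr)\ \ (\re a\le1),
\]
for $x$ near $i\pi/2$ and locally uniformly in $E$. Form the rows
$\Phi\eqdef(\phi_+,-i\omega\phi_-)$ and $X\eqdef(-i\omega^{-1}\chi_+,\chi_-)$,
and put $\Theta=\diag(e^{-i\pi a},e^{i\pi a})$. At fixed $u$, with suitable
branches of $\arg u$,
\begin{alignat}{3}
a\to+\infty:\quad&&a^{-\frac12}\Phi&\to(f^R_0,f^R_{-1}),\qquad
&a^{-\frac12}\Phi\Theta&\to\omega\,(f^L_0,f^L_1),\n
a\to-\infty:\quad&&|a|^{-\frac12}X&\to(f^R_0,f^R_1),
&|a|^{-\frac12}X\Theta&\to-\omega^{-1}(f^L_0,f^L_{-1}).
\label{limits}
\end{alignat}
\end{lemma}

\begin{proof}
On logarithmic derivatives $v=\phi'/\phi$ the operator $A$ acts by
\begin{equation}
\bigl(v(a)+w(a)\bigr)\bigl(v(a+1)-w(a)\bigr)=\varepsilon(a)-E .
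\label{mob}
\end{equation}
The function $v_0$ satisfies this up to $O(1)$. Near $v_0$ the map
$v(a+1)\mapsto v(a)$ has derivative $y^2+O(1/a)$. It is a contraction on compact
sets of $x$ with $|\im x|<\pi/2$, where $|y|<1$. So \eqref{mob} has a holomorphic
solution $v=v_0+O(1/a)$ there. The residual $v'+v^2-V+E$ is bounded, and is
multiplied by the same derivative at each step. Hence it vanishes.

Since $(v+w)\psi_+(a)=-\nu\psi_+(a+1)(1+O(a^{-2}))$, a convergent infinite
product normalises $\exp\int v\,dx$ to a covariant solution $\phi_+$. In the same
way we obtain $\phi_-$ in $|\im x-\pi|<\pi/2$. Iterating \eqref{mob} in the other
direction, we obtain $\chi_-$ in the first region and $\chi_+$ in the second.

Write $\phi_+=\psi_+\eta$. Then $(\psi_+^2\eta')'=b\,\psi_+^2\eta$, with $b$ and
$b'$ bounded. Consider a path on which $|v_0|$ is large and $|\psi_+|$ is
non-decreasing up to a bounded factor. The Volterra equation for $\eta$,
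integrated once by parts, propagates the estimate $\eta=1+O(a^{-1}\sinh x)$ along
it. We use two kinds of path. The curves $\arg y=\text{const}$ carry the estimate
to a full neighbourhood of $i\pi/2$. For $a>0$ the real axis carries it from
$x=1$ to $u=u_1$, where $u_1$ is large and fixed. The other three solutions are
treated alike, along $\im x=0$ or $\im x=\pi$, and on both sides.

So at fixed $u$ every limit point is a multiple of the solution $f_j$ recessive
on the ray in question. The multiple is read off from $\psi_\pm$, using
\[
\begin{array}{lll}
\text{right:}&\arg\sinh x\to\im x,&\log y\approx-2e^{-x},\\
\text{left:}&\arg\sinh x\to\pi-\im x,\quad&\log y\approx i\pi-2e^{x}.
\end{array}
\]
For $a>0$ we take $\arg u=-\im x$ on the right and $\im x$ on the left. For $a<0$
we take $\pi-\im x$ and $\im x-\pi$. The result is \eqref{limits}.
\end{proof}

The solution $\phi_+$ is minimal in the following sense. A covariant solution
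that is $O(a^N\psi_+)$ as $a\to+\infty$, on an open set near $i\pi/2$ where
$|y|<1$, is a periodic multiple of $\phi_+$. Indeed its coefficient along $\phi_-$
is periodic and tends to zero. The other three solutions have the analogous
property.

By covariance all four solutions extend to the two half-planes where $|\im a|$ is
large. In each of them the {\em connection matrix\/} is defined by
\begin{equation}
X=\Phi P .
\end{equation}
It is holomorphic in $\lambda$ and $E$. Lemma \ref{minimal}, used in the strip
$|\re a|\le1$, shows that $P_{11}$ has a non-zero limit as $\lambda\to0$ and as
$\lambda\to\infty$, locally uniformly in $E$.

\subsection{Matching of the two sides}

\begin{lemma}
\label{match}
The triple $(\kappa_R,\kappa_L,\mu)$ is admissible, the functions \eqref{adm} are
the Stokes multipliers, and \eqref{quant} holds. Up to a scalar factor,
\begin{equation}
P=\begin{pmatrix}
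\lambda^2-\omega^4&2\omega(\lambda s^L_--\omega^2s^R_-)\\
2\omega\lambda(\omega^2s^L_+-\lambda s^R_+)\ &\omega^2(1-\lambda^2)+(\omega^4-1)\lambda
\end{pmatrix}.
\label{P}
\end{equation}
\end{lemma}

\begin{proof}
The matrices of $T_R$ in the bases $\Phi$, $X$ are periodic in $a$. So are those
of $T_L$ in the bases $\Phi\Theta$, $X\Theta$. They are therefore equal to their
limits. In the limit $T_R$ sends $f^R_j$ to $f^R_{j+2}$ and $T_L$ sends $f^L_j$ to
$f^L_{j-2}$. By \eqref{st} and \eqref{limits} we have, in the basis $\Phi$,
\begin{equation}
T_R=\begin{pmatrix}4s^R_+s^R_--\omega^2&2\omega^{-1}s^R_-\\
-2\omega^{-1}s^R_+&-\omega^{-2}\end{pmatrix},\qquad
T_L=\begin{pmatrix}4s^L_+s^L_--\omega^{-2}&2\omega\lambda^{-1}s^L_-\\
-2\omega\lambda s^L_+&-\omega^2\end{pmatrix}.
\label{TRL}
\end{equation}

Take $E$ such that no multiplier vanishes, and put $\gamma_\pm=s^L_\pm/s^R_\pm$.
The matrix $P$ intertwines the two matrices of $T_R$, and also those of $T_L$.
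Neither operator is scalar. On each side, the intertwiners are thus spanned by the
matrices of $1$ and of the inverse monodromy between the two limiting bases. This
gives
\begin{align*}
P&=c_1\begin{pmatrix}1&2\omega^{-1}s^R_-\\0&-\omega^{-2}\end{pmatrix}
+c_2\begin{pmatrix}-\omega^{-2}&0\\2\omega^{-1}s^R_+&1\end{pmatrix}\\
&=c_3\begin{pmatrix}1&2\omega\lambda^{-1}s^L_-\\0&-\omega^2\end{pmatrix}
+c_4\begin{pmatrix}-\omega^2&0\\2\omega\lambda s^L_+&1\end{pmatrix}.
\end{align*}
The off-diagonal entries give $c_1=\omega^2\lambda^{-1}\gamma_-c_3$ and
$c_2=\omega^2\lambda\gamma_+c_4$. The diagonal ones then give
\[
(\omega^2\lambda^{-1}\gamma_--1)c_3=(\lambda\gamma_+-\omega^2)c_4,\qquad
(\lambda^{-1}\gamma_--\omega^2)c_3=(\omega^2\lambda\gamma_+-1)c_4 .
\]
Since $P\ne0$, we conclude that
\begin{equation}
(\omega^4-1)(\gamma_+\gamma_--1)=0,\qquad
\frac{P_{12}}{P_{11}}=
\frac{2\omega s^L_-(\lambda\gamma_+-\omega^2)}{\lambda^2\gamma_+-\omega^4\gamma_-}.
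\label{key}
\end{equation}

The last denominator has the two zeros
$\lambda=\pm\omega^2\sqrt{\gamma_-/\gamma_+}$, and the numerator cancels at most
one of them. But $P_{12}/P_{11}$ has no pole for small or large $\lambda$, locally
uniformly in $E\in\C$. Hence the meromorphic function $\gamma_-/\gamma_+$ has
neither zeros nor poles. Its order is at most $\frac12$, so it is constant. By
\eqref{sas}, $\gamma_\pm\to1$ on $\arg k=\pi/4$. Thus $\gamma_+=\gamma_-$. By
\eqref{ground} and \eqref{trT} their common value $\gamma$ satisfies
\[
\gamma^2=\frac{\cos2\pi\kappa_L+\cos2\pi d}{\cos2\pi\kappa_R+\cos2\pi d}.
\]
If $2d\in\Z$, this is the formula for $\gamma$ in \eqref{adm}. Otherwise
\eqref{key} gives $\gamma=1$ and $\kappa_R=\kappa_L$. So the triple is admissible.
Taking $c_3=\lambda\gamma-\omega^2$, $c_4=\omega^2\lambda^{-1}\gamma-1$ and
multiplying by $\lambda/\gamma$, we obtain \eqref{P}.

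Finally \eqref{TRL} gives
\[
\tr T_RT_L^{-1}=2\cos4\pi d
-4s^R_+s^R_-\bigl(\omega^2+\omega^{-2}\gamma^2-2\gamma\cos2\pi a\bigr).
\]
By analytic continuation this holds for all $E$ and all $a$ in a fixed
neighbourhood of $\infty$. The right side is a non-constant linear function of
$\cos2\pi a$. By the addition formulas it equals $2\cos2\pi(\kappa_R+\kappa_L)$
when $2a=\kappa_R+\kappa_L$, both for $\kappa_R=\kappa_L$ and for $2d\in\Z$. So
\eqref{ground} implies $\cos2\pi a=\cos\pi(\kappa_R+\kappa_L)$ at
$E=\varepsilon(a)$. Since $\kappa_{R,L}=a+O(1/a)$ there, \eqref{quant} follows.
\end{proof}

The triple determines $\varepsilon$ by \eqref{quant}, then $r_R$ by Lemma
\ref{stokes}(b), and then $w$ by Lemma \ref{uniq}. Of Theorem \ref{main}, only the
existence remains to be shown.

\subsection{Darboux-Crum transformations}
\label{sec:darboux}

Suppose that $s^R_+(e)=s^L_+(e)=0$. By \eqref{P}, $P_{21}=0$ at $E=e$, so $\phi_+$
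and $\chi_+$ are proportional there. Their common logarithmic derivative
$v=v_0+O(1/a)$ is therefore meromorphic at $a=\infty$. The {\em Darboux
transform\/} at the energy $e$ is
\begin{equation}
\hat w\eqdef w-\Delta v,\qquad \hat V\eqdef V-2v',\qquad
\hat\varepsilon\eqdef\varepsilon .
\label{darb}
\end{equation}
From \eqref{mob} and $v'+v^2=V-e$ one finds $\hat V=\hat w^2-\hat w'+\varepsilon$
and $\hat A\,(\partial_x-v(a))=(\partial_x-v(a+1))A$. Since
$\Delta v=1/\sinh x+O(a^{-2})$, this is a convergent deformation with $d$ replaced
by $d+1$. If instead $s^R_-(e)=s^L_-(e)=0$, the solution $\phi_-$ gives in the
same way a transform with $d-1$. Applied to the DPT potential, these two steps are
the J1 and J2 constructions of \cite{stz}.

\begin{lemma}
\label{transfer}
The first transformation replaces $s^{R,L}_\pm$ by $(E-e)^{\mp1}s^{R,L}_\pm$. The
second replaces them by $(E-e)^{\pm1}s^{R,L}_\pm$.
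\end{lemma}

\begin{proof}
We treat the first. The operator $\partial_x-v$ preserves covariance and
minimality. By their asymptotics it sends $\phi_-$ to $-\hat\phi_-$ and $\chi_-$ to
$\hat\chi_-$. It multiplies Wronskians by $E-e$, so it sends $\phi_+$ to
$-(E-e)\hat\phi_+$ and $\chi_+$ to $(E-e)\hat\chi_+$. Comparison of the two matrices
\eqref{P} gives the assertion up to constant factors. These are $1$ by \eqref{sas}.
\end{proof}

\section{Construction of the potentials}
\label{sec:constr}

Here we build a convergent deformation from an admissible triple. Put
\[
\alpha\eqdef\tfrac12(\kappa_R+\kappa_L),\qquad
\beta\eqdef\tfrac12(\kappa_R-\kappa_L),
\]
and define $\varepsilon(a)$ by $\alpha=a$. The functions $\alpha^2+E$,
$\alpha\beta$, $\beta^2$ and $\beta/\alpha$ are holomorphic at $E=\infty$, and the
last two vanish there.

First we reduce the number of cases. Let $2d\in\Z$. Then $s^R_-/s^R_+=s^L_-/s^L_+$
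is meromorphic on $\C$ and at $\infty$, where it behaves like $E^{2d}$. If $d>0$ it
has a zero $e$, so $s^R_-(e)=s^L_-(e)=0$. The functions $(E-e)^{\pm1}s^{R,L}_\pm$
then come from an admissible triple for $d-1$. If that triple belongs to a
deformation, so does the given one, by Lemma \ref{transfer}. If $d<0$, a pole lets
us pass to $d+1$. It is thus enough to treat three cases:
\[
\text{(a)}\ \ \beta=0,\qquad\text{(b)}\ \ d=0,\qquad\text{(c)}\ \ d=-\tfrac12 .
\]

\subsection{Model systems at large energy}

For $|E|\ge\rho$, with $\rho$ large, consider
\begin{equation}
Y'=MY,\qquad M=\begin{pmatrix}v_0&b_1\\b_2&-v_0\end{pmatrix},
\label{model}
\end{equation}
with
\[
\begin{array}{lll}
\text{(a)}&b_1=1,&b_2=\alpha^2-(d+\frac12)^2,\\[2pt]
\text{(b)}&b_1=1,&b_2=\alpha^2+\beta^2-\frac14+2\alpha\beta\coth x,\\[2pt]
\text{(c)}&b_1=1+\beta/(\alpha y),\quad&b_2=\alpha^2+\alpha\beta y .
\end{array}
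\]
Define
\[
D_r\eqdef\diag\Bigl(\psi_+,\frac{2i\omega a}{\sinh x}\psi_-\Bigr),\qquad
D_l\eqdef\diag\Bigl(-i\omega^{-1}\tilde\psi_+,\frac{-2a}{\sinh x}\tilde\psi_-\Bigr).
\]
Their determinants do not depend on $x$. We claim the following three properties,
in which $\propto$ means equality up to an $x$-independent scalar.
\begin{itemize}
\item[(M1)] There are fundamental matrices $Y_r=\Xi_rD_r$ for $\re a\ge0$ and
$Y_l=\Xi_lD_l$ for $\re a\le0$, with $\det\Xi_{r,l}=1$ and $\Xi_{r,l}=1+O(1/a)$
locally uniformly in $E$.
\item[(M2)] $BY_{r,l}(a)\propto Y_{r,l}(a+1)$ for a matrix $B$ rational in $a$. At
$E=\infty$ it satisfies $B_{11}=w_0+v_0+O(1/a)+O(1/E)$ and $B_{12}=1+O(1/E)$, and
its second row is $O(E)$. For large $a$, the function $\det B/(a^2-\alpha^2)$ is
holomorphic and non-zero in $\rho\le|E|\le\infty$, with value $1$ at $\infty$.
\item[(M3)] $Y_l\propto Y_rP$, where $P$ is given by \eqref{P} and \eqref{adm} with
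some function $\mu_0$ in place of $\mu$. It is holomorphic at $\infty$, with
$\mu_0(\infty)=1$.
\end{itemize}

In cases (a) and (b), $Y=(\psi,\psi'-v_0\psi)^T$. In (a), $\psi$ solves the DPT
equation at the energy $E_0=-\alpha^2$. In (b) it solves the equation of the Eckart
solution
\begin{equation}
w=-a\coth x+q/a,\qquad\varepsilon=-a^2-q^2/a^2,
\label{eckart}
\end{equation}
with $q=-\alpha\beta$, at the energy $E_0=-\alpha^2-\beta^2$. These two solutions
are themselves convergent deformations, with constant $r_R,r_L$. Their multipliers
are $S_\pm(\kappa_R)$ and $S_\pm(\kappa_L)$. So Lemmas \ref{minimal} and \ref{match}
give (M1) and (M3), with $\mu_0=1$. The matrix $B$ of their operator $A$ has the
first row $(w+v_0,1)$ and the determinant $(a^2-\alpha^2)(1-\beta^2/a^2)$. This
gives (M2).

In case (c), put $Z_\pm=Y_1\pm Y_2/\alpha$. Then \eqref{model} becomes
\[
Z_\pm'=\pm(\alpha+\beta\coth x)Z_\pm+\frac{\nu\mp\beta}{\sinh x}\,Z_\mp .
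\]
Eliminating $Z_-$, we find that $\psi=Z_+\sqrt{\sinh x}$ solves the equation of
case (b), with $\beta$ replaced by $\beta+\frac12$. The multipliers of that
equation are $-\sin\pi\kappa_R$ on the right and $\sin\pi\kappa_L$ on the left. Let
$\Phi^0,X^0,P^0$ be its bases and its connection matrix. Property (M1) holds for
the bases corresponding, up to scalars, to $\Phi^0\diag(1,i/\alpha)$ and
$X^0\diag(i,1/\alpha)$. Their connection matrix is
$\diag(1,-i\alpha)P^0\diag(i,1/\alpha)$. This is proportional to \eqref{P} with
$\omega=-i$ and
\[
s^{R,L}_+=-\alpha\sin\pi\kappa_{R,L},\qquad s^{R,L}_-=\alpha^{-1}\sin\pi\kappa_{R,L}.
\]
For $d=-\frac12$ we have $S_+(\kappa)=-\kappa\sin\pi\kappa$ and
$S_-(\kappa)=\kappa^{-1}\sin\pi\kappa$. So (M3) holds with $\mu_0=\alpha/\kappa_R$.
In terms of $Y$, the operator $A$ of the Eckart equation is proportional to
\[
B=\Bigl(1-\frac{\beta J}{\alpha(a+\frac12)}\Bigr)\bigl(J-a\diag(y,y^{-1})\bigr),
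\qquad J=\begin{pmatrix}0&1\\\alpha^2&0\end{pmatrix}.
\]
Here $\det B=(a^2-\alpha^2)\bigl(1-\beta^2/(a+\frac12)^2\bigr)$ and $-ay=w_0+v_0$,
so (M2) holds too.

Now conjugate $M$, $B$ and $Y_{r,l}$ by $\diag(1,\mu/\mu_0)$. This preserves (M1)
and (M2), and turns $\mu_0$ into $\mu$. We still have $b_1=1+O(1/E)$ and
$b_2=-E+O(1)$. By admissibility, the matrix $P$ is now {\em entire in $E$}.

\subsection{Gluing}

We use twice the following standard fact \cite[Ch.\,7]{deift}. A matrix
Riemann-Hilbert problem whose jump is close to $1$ in $L^2\cap L^\infty$ is solved
by a Neumann series, normalised to $1$ at $\infty$. The solution depends
holomorphically on any parameters of the jump. Let $x$ be near $i\pi/2$.

{\em A system at bounded energy.} On the imaginary $a$-axis we have
$\Xi_l=\Xi_r\mathcal{J}$, where $\mathcal{J}$ is the multiple of $D_rPD_l^{-1}$ that
has determinant $1$ and tends to $1$. The diagonal entries of \eqref{P} do not
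depend on $E$. The ratios $(P_{12}/P_{11},P_{21}/P_{11})$ are $(O(1),O(\lambda))$ as
$\lambda\to0$, and $(O(1/\lambda),O(1))$ as $\lambda\to\infty$. Also
$|y^{2\nu}|=|\lambda|^{1/2}$ at $x=i\pi/2$. Hence $\mathcal{J}$ is holomorphic on
the whole disc $|E|\le2\rho$, and $\mathcal{J}-1$ is exponentially small there as
$\im a\to\pm\infty$ in $|\re a|\le2$.

Solve $\hat\Xi_l=\hat\Xi_r\mathcal{J}$ on the rays $\pm i[R,\infty)$, with $R$ large
and $|E|\le2\rho$. Then $\hat\Xi_{r,l}=1+O(1/a)$. The determinant has no jump, so we
may normalise it to $1$ near $a=\infty$. Put $\hat Y_{r,l}=\hat\Xi_{r,l}D_{r,l}$. The
jump between these two matrices is independent of $x$ and periodic in $a$.
Therefore $\hat Y'\hat Y^{-1}$ and $\hat Y(a+1)\hat Y(a)^{-1}$ have no jump. They are
meromorphic at $a=\infty$ and holomorphic in $|E|\le2\rho$.

{\em Joining the two systems.} On the annulus $\rho\le|E|\le2\rho$ the matrix
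$G=\hat\Xi\,\Xi^{-1}$ has no jump in $a$. So it is holomorphic at $a=\infty$, and
$G=1+O(1/a)$. For large $a$ we factorise it in $E$ as
\[
G=G_{\rm in}^{-1}G_{\rm out},\qquad G_{\rm out}=1+G^{(1)}/E+\cdots .
\]
The factors are holomorphic in $|E|<2\rho$ and in $|E|>\rho$. They have determinant
$1$, are holomorphic in $(x,1/a)$, and are $1+O(1/a)$. The matrices
$G_{\rm in}\hat Y$ and $G_{\rm out}Y$ agree on the annulus. So their logarithmic
derivatives in $x$ form one traceless matrix $M^\sharp$, entire in $E$. The
expansion at $E=\infty$ and Liouville's theorem give
\[
M^\sharp=\begin{pmatrix}v^\sharp&1\\b-E&-v^\sharp\end{pmatrix},\qquad
v^\sharp=v_0-G^{(1)}_{12}=v_0+O(1/a),\qquad b=O(1).
\]
The first component of a solution thus satisfies the Schr\"odinger equation with the
potential $V=(v^\sharp)^2+(v^\sharp)'+b$.

{\em Shape invariance.} For $|E|>\rho$ put
\[
B^\sharp\eqdef\Bigl(\frac{E-\varepsilon(a)}{\det B}\Bigr)^{1/2}
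G_{\rm out}(a+1)\,B\,G_{\rm out}(a)^{-1}.
\]
By (M2) and the definition of $\varepsilon$, the square root is holomorphic in
$|E|>\rho$. We take it to be $1$ at $\infty$. On the annulus, $B^\sharp$ is a scalar
multiple of $(G_{\rm in}\hat Y)(a+1)\,(G_{\rm in}\hat Y)(a)^{-1}$. Comparing
determinants, the square of this scalar is $(E-\varepsilon(a))\,a/(a+1)$, which has
no zero in $|E|\le2\rho$. Hence $B^\sharp$ is entire in $E$.

By (M2) and Liouville's theorem, the first row of $B^\sharp$ is $(w+v^\sharp,1)$,
where $w=w_0+O(1/a)$ is independent of $E$ and meromorphic at $a=\infty$. The matrix
$B^\sharp$ maps the solutions at $a$ to those at $a+1$. So $\partial_x+w$ intertwines
$\mathcal{H}(a)$ with $\mathcal{H}(a+1)$. Together with $\det B^\sharp=E-\varepsilon$,
this gives $V=w^2-w'+\varepsilon$ and \eqref{SI}. We have obtained a convergent
deformation.

{\em Its triple.} The entries of the first row of $G_{\rm in}\hat Y_r$ are
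$O(\psi_+)$ and $O(\psi_-)$. They become covariant after multiplication by a common
scalar of polynomial growth. By minimality they are multiples of the entries of
$\Phi$. The ratio of the two multiples is periodic in $a$. It tends to $1$, because
$G_{\rm in}\hat Y_r=(1+O(1/a))D_r$. So this row is proportional to $\Phi$, and
likewise the first row of $G_{\rm in}\hat Y_l$ is proportional to $X$. Thus the
connection matrix of $w$ is proportional to the prescribed $P$. By \eqref{P}, $w$ has
the prescribed multipliers, and hence the prescribed triple. This completes the
proof of Theorem \ref{main}.

\section{Genus and the energy spectrum}
\label{sec:genus}

Here we prove Theorem \ref{genus}. Let $\kappa$ be $\kappa_R$ or $\kappa_L$, and put
$\mathcal{D}(E)=2\cos2\pi\kappa$. The large zeros of the entire function
$\mathcal{D}^2-4$ are double. So $\sqrt{4-\mathcal{D}^2}$ defines a hyperelliptic
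curve of finite genus, branched at $\infty$. On it
$d\kappa=-d\mathcal{D}/(2\pi\sqrt{4-\mathcal{D}^2})$ is an abelian differential whose
only pole is at $\infty$. The genus is zero exactly when $\kappa^2+E$ is constant.

\subsection{Darboux-Crum classes}

For two deformations as in (i), \eqref{adm} shows that the four ratios
$s^{R,L}_+/\hat s^{R,L}_+$ and $\hat s^{R,L}_-/s^{R,L}_-$ are one and the same rational
function of $E$. At a zero of it both $s^{R,L}_+$ vanish, and at a pole both
$s^{R,L}_-$ vanish. By Lemma \ref{transfer} we can remove its zeros and poles one at
a time. At the end the two triples and the two values of $d$ agree, so (i) follows
from Theorem \ref{main}.

For (ii), suppose that both genera are zero. If $\kappa_R=\kappa_L$, these are the
series of the DPT solution, with a constant added to the energy. If
$\kappa_R\ne\kappa_L$, then $2d\in\Z$. A half-odd $d$ is impossible, since
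$\gamma=\sin\pi\kappa_L/\sin\pi\kappa_R$ would have branch points. So $d\in\Z$, and
$\kappa_{R,L}$ are the series of \eqref{eckart}, again with a constant added to the
energy. In both cases (i) gives the required Darboux transformations.

These transformations preserve rationality in $a$. Indeed, the function $v$ in
\eqref{darb} is meromorphic at $a=\infty$, and \eqref{mob} continues it
meromorphically to the whole plane. If $w$ is rational, then so is
$\Delta\varepsilon$, and the same continuation shows that $\varepsilon$ is rational.

Finally let $\varepsilon$ be algebraic, so that $\kappa_R+\kappa_L$ is algebraic. If
the two curves are different double covers of the $E$-plane, conjugation shows that
$\kappa_R-\kappa_L$ is algebraic too, and hence so are $\kappa_R$ and $\kappa_L$. If
they coincide, we consider $\kappa_R+\kappa_L$ itself. An algebraic abelian integral
has no periods. Each curve therefore carries a function with a single simple pole,
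and has genus zero. This proves (ii).

\subsection{Potentials of positive genus}

Let $\kappa$ be as in (iii). It is a convergent odd series $k+O(1/k)$, and
$\mathcal{D}$ is the Hill discriminant, entire of order $\frac12$ \cite{nmpz}. Thus
\[
S_+(\kappa)S_-(\kappa)=\tfrac14(\mathcal{D}+2\cos2\pi d)
\]
is entire. On a large circle in the $E$-plane, $S_\pm(\kappa)$ have winding numbers
$n_\pm$. They are non-negative, since they increase without bound with the radius.
The product has $n_++n_-$ zeros inside the circle. Let $s_+$ be the canonical product
over $n_+$ of these zeros and over the zeros of $S_+(\kappa)$ outside.

Then $\mu=s_+/S_+(\kappa)$ has no zeros or poles outside the circle, has winding
number zero, and has order less than one. So it is holomorphic and non-zero at
$\infty$, and we scale it to $\mu(\infty)=1$. The function $\mu^{-1}S_-(\kappa)$ is
entire by construction. Hence $(\kappa,\kappa,\mu)$ is admissible and gives a
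deformation.

To see that it is non-singular, consider any convergent deformation $w$. Put
$\check w(x)=-w(xe^{-i\pi})$, the continuation being along $|x|=\pi/2$. This is again
a convergent deformation, with the same $d$ and $\varepsilon$. Its left limiting
operator is the right one of $w$. By \eqref{adm} and \eqref{quant}, its data are those
of $w$ with $R$ and $L$ exchanged. Doing this twice and using Theorem \ref{main}, we
see that $w$ is single-valued around $x=0$. If $\kappa_R=\kappa_L$, then
$\check w=w$, so $w$ is odd. The same argument for $w(x+i\pi)$ shows that $w$ is
single-valued around $i\pi$.

So the $\sigma_n$ are single-valued around these two points. By induction $Q_n$ in
\eqref{rec} has at most simple poles there, and then $\sigma_n$ is holomorphic there.
Lemma \ref{cont} and the maximum principle now show that $w-w_0$ is holomorphic near
the whole segment $[0,i\pi]$ when $|a|$ is large. If $w$ is odd, $w-w_0$ vanishes at
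both ends, by periodicity. Then $V-V_0$ is holomorphic on the segment as well.

Now let $d$ be real. The zeros of $\mathcal{D}+2\cos2\pi d$ are real, so $s_\pm$ are
real functions. By Lemmas \ref{stokes}(b) and \ref{uniq}, applied to $w$ and its
complex conjugate, $w$ is real for real $x$ and $a$. As $w$ is odd,
\[
\mathcal{W}(t;a)\eqdef2i\,w(2it;a)=-(a+d)\cot t+(a-d)\tan t+O(1/a)
\]
is real, and
$-4\mathcal{H}(a)=-\partial_t^2+\mathcal{W}^2-\partial_t\mathcal{W}-4\varepsilon(a)$.
For large $a>0$ this Hamiltonian is a bounded perturbation of the trigonometric DPT
Hamiltonian, so its spectrum is discrete. The positive square integrable function
$\exp(-\int\mathcal{W}dt)$ is its groundstate. Deleting the groundstate \cite{crum}
gives $-4\mathcal{H}(a+1)$. By iteration the levels are exactly $-4\varepsilon(a+n)$,
which proves (iii).

\section{Comments and discussion}

The simplest new Hamiltonians come from the Lam\'e potential with one gap. Let $\wp$
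and $\zeta$ be the Weierstrass functions of a rectangular lattice with real period
$2\pi$. Theorem \ref{genus}(iii) gives a shape invariant Hamiltonian whose levels are
\[
\mathcal{E}_n=-4\wp(\xi_n),\qquad
i\Bigl(\zeta(\xi_n)-\frac{\zeta(\pi)}{\pi}\,\xi_n\Bigr)=a+n,
\]
where $\xi_n$ is the small solution. They are transcendental functions of $n$. The
Lam\'e potential with coefficient $m(m+1)$ has $m$ gaps \cite{ince}, so every genus
occurs.

The opening of a gap can already be seen by hand. For a small constant $c$, the pair
\[
w=w_0+\frac{c\,\sinh x}{a^2-\frac14},\qquad
\varepsilon=-a^2+\frac{2cd}{a^2-\frac14}
\]
satisfies \eqref{SI} up to $O(c^2)$. The correction to $\varepsilon$ has the form of
the first correction to the dispersion relation when a gap opens at quasi-momentum
$\frac12$.

Theorem \ref{genus}(ii) is also a rigidity statement. If a deformation keeps the DPT
spectrum, or has any algebraic spectrum, then either it is a finite Darboux-Crum
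transform or its expansion \eqref{series} diverges.

Let us finally state the limits of the present results. The two leading coefficients
of any expansion $w=af_1(x)+f_2(x)+O(1/a)$ satisfy $f_1'=f_1^2+\text{const}$ and
$f_2'=f_1f_2+\text{const}$. Up to an affine change of $x$ and a shift of $a$, the
generic solution is $w_0$. The degenerate solutions include the radial oscillator, to
which the L1 and L2 polynomials of \cite{stz} belong. Our proof needs both periodic
half-planes, and we do not classify the convergent deformations of these degenerate
cases. Also, the potentials of positive genus are constructed here by convergent
series; we do not know a closed formula for them.

\end{document}
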